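\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Unstable modes of steady three-dimensional flows]{Landau--Lifshitz type bounds on the number of unstable modes of steady three-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes equations, degrees of freedom, non self-adjoint operators, perturbation determinants.}
\subjclass[2020]{Primary: 35Q30, 35P15; Secondary: 76E05, 47A55.}

\begin{document}

\begin{abstract}
Let $L_\nu$ be the Navier--Stokes operator with viscosity $\nu$, linearized at a steady flow $u\in H^1_0$ in a three-dimensional domain of volume $\ell^3$, and let $\eta$ be the Kolmogorov length given by the mean energy dissipation. The Landau--Lifshitz count predicts at most of order $(\ell/\eta)^3$ unstable modes, while the known bound in terms of $\eta$ is $(\ell/\eta)^{24/5}$. We lower the exponent to $10/3$ for most viscosities, uniformly in $u$ and with an exponential bound on the exceptional set. In the same sense, we obtain the predicted exponent $3$, which is optimal, for the modes whose frequency is at most a fixed multiple of their growth rate plus the Kolmogorov frequency. The exponent $3$ for the whole unstable spectrum remains open.
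\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\mathbb R^3$ of finite volume $\ell^3$, or the torus $(\mathbb R/\ell\mathbb Z)^3$. In the first case, $V$ denotes the closure in $H^1(\Omega;\mathbb C^3)$ of the smooth, compactly supported, divergence-free fields. In the second, it denotes the divergence-free $H^1$ fields of zero mean. We write $H$ for the closure of $V$ in $L^2$. We fix a real vector field $u$ with
\begin{equation}\label{hyp}
\operatorname{div}u=0,\qquad u\in L^6(\Omega),\qquad 0\neq\nabla u\in L^2(\Omega).
\end{equation}
Every nonzero real $u\in V$ is of this kind. No boundary condition is imposed in \eqref{hyp}, so moving walls are allowed. For $\nu>0$, consider the linearized Navier--Stokes operator
\begin{equation}\label{L}
L_\nu v:=\mathbb P\big(\nu\Delta v-u\cdot\nabla v-v\cdot\nabla u\big),
\end{equation}
where $\mathbb P$ is the projection onto $H$. More precisely, $-L_\nu$ is the operator in $H$ associated with the form $\nu(\nabla v,\nabla w)+b(v,w)$ on $V$, where
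\[
b(v,w):=\int_\Omega(u\cdot\nabla v+v\cdot\nabla u)\cdot\overline w\,dx .
\]
Since $|b(v,w)|\le\|u\|_6\|\nabla v\|_2\|w\|_3+\|\nabla u\|_2\|v\|_4\|w\|_4$, the form $b$ is bounded on $V$ and has relative bound zero. Hence $-L_\nu$ is m-sectorial with compact resolvent.

Eigenvalues are always counted with algebraic multiplicity. For $S\subset\mathbb C$, let $N(\nu;S)$ be the number of eigenvalues of $L_\nu$ in $S$, and put
\[
N(\nu):=N\big(\nu;\{\Re\lambda\ge0\}\big).
\]
We call these eigenvalues \emph{unstable}. Their number is finite and upper semicontinuous in $\nu$. As is usual in hydrodynamic stability, the flow $u$ is kept fixed while the viscosity varies. Here $\nu$ will range over an interval $[\nu_0,2\nu_0]$. The mean dissipation rate, the Kolmogorov length and the Kolmogorov frequency are
\begin{equation}\label{kol}
\varepsilon:=\frac{\nu_0}{\ell^3}\int_\Omega|\nabla u|^2dx,\qquad
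\eta:=\Big(\frac{\nu_0^3}{\varepsilon}\Big)^{1/4},\qquad
\omega_K:=\Big(\frac{\varepsilon}{\nu_0}\Big)^{1/2}.
\end{equation}
We shall use the two dimensionless numbers
\begin{equation}\label{RU}
R:=\frac{\ell}{\eta},\qquad U:=\frac{\ell}{\nu_0}\Big(\frac1{\ell^3}\int_\Omega|u|^6dx\Big)^{1/6},
\end{equation}
the second of which is a Reynolds number.

According to Landau and Lifshitz \cite{LL}, a three-dimensional flow has of order $R^3$ degrees of freedom. Rigorous bounds on the number of nonnegative characteristic exponents, and on the dimension of invariant sets, go back to Ruelle \cite{Ru}, Lieb \cite{Lieb}, and Constantin, Foias, Manley and Temam \cite{CFMT,CFT}; see also \cite{Tran}. In \cite{CFMT,CFT} the exponent $3$ is reached after the mean square of $\nabla u$ in \eqref{kol} is replaced by a stronger quantity, built from its $L^\infty$ or $L^{5/2}$ norm. With the mean square itself, the best bound known to us, even for steady flows, is that of Gibbon and Titi \cite{GT}. For $\nu\ge\nu_0$ it reads
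\begin{equation}\label{GT}
N(\nu)\le CR^{24/5}.
\end{equation}

These results rest on the trace formula, which controls the \emph{sum} of the growth rates. A single small vortex can have a strain of order $\nu_0\ell^{-2}R^8$, and the trace formula then allows it to destabilize $R^{24/5}$ modes. To do better one has to \emph{count} eigenvalues. This is delicate, because the number of unstable eigenvalues of a matrix is not controlled by the number of positive eigenvalues of its Hermitian part, and the usual comparison of the two spectra fails for moments of order less than one \cite{BO}. In this article we show that the obstruction affects only a very small set of viscosities.

To prove our results, we introduce a perturbation determinant which is holomorphic and bounded by $1$ as a function of \emph{both} the spectral parameter and the viscosity. Jensen's inequality in the spectral parameter bounds the number of eigenvalues in terms of one value of the determinant. Harnack's inequality in the viscosity shows that this value is rarely small. The resulting local bound is applied in dyadic pieces of the plane, with a rotation adapted to the transport term, and the pieces are summed.

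Several ingredients are classical. The determinant is that of a characteristic function of a dissipative operator \cite{GK}. Blaschke conditions for perturbation determinants are used to bound eigenvalues in \cite{BGK,DHK}, and local bounds of this kind are summed over pieces of the spectral plane in \cite{Sa}. Rotated half-planes appear in \cite{FLLS}. Lower bounds obtained from subharmonicity in an auxiliary parameter are familiar from \cite{Her,Chr}.

Section 2 contains the statements and their consequences. In Section 3 we reduce the problem to matrices and estimate their real parts. Section 4 is devoted to the determinant. The local bound and Theorem \ref{th1} are proved in Section 5, and the results on slowly oscillating modes in Section 6.

\section{Main Results}

The letters $C,c,C_0,C_1,\dots$ stand for positive absolute constants. In particular they do not depend on $\Omega$, $u$ or $\nu_0$. We write $t_+:=\max(t,0)$.

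\subsection{The whole unstable spectrum}

\begin{theo}\label{th1}
Let $u$ satisfy \eqref{hyp}, and define
\begin{equation}\label{K0}
K_0:=R^{8/3}(R+U)^{1/3}.
\end{equation}
Then
\begin{equation}\label{est1}
\frac1{\nu_0}\int_{\nu_0}^{2\nu_0}\exp\Big(\frac{N(\nu)}{C_0K_0}\Big)\,d\nu\le2 .
\end{equation}
\end{theo}

Suppose that $u\in V$. The Sobolev inequality gives $U\le CR^2$, so that $K_0\le C(R^3+R^{10/3})$. For $R\le c$, the energy inequality shows that $N(\nu)=0$ for all $\nu\ge\nu_0$. The inequalities of Jensen and Chebyshev therefore give the following.

\begin{cor}\label{cor1}
For every real $u\in V$ and every $t>0$,
\begin{gather}
\frac1{\nu_0}\int_{\nu_0}^{2\nu_0}N(\nu)\,d\nu\le CR^{10/3},\label{mean}\\
\big|\{\nu\in[\nu_0,2\nu_0]:\ N(\nu)>Ct\,R^{10/3}\}\big|\le2e^{-t}\nu_0 .\label{tail}
\end{gather}
\end{cor}

Thus $N(\nu)\le CR^{10/3+\delta}$ outside a set of relative measure $2\exp(-R^\delta)$, which should be compared with \eqref{GT}. Under the Kolmogorov scaling $\varepsilon\le C\nu_0^3U^3/\ell^4$, with $U\ge1$, we have $R\le CU^{3/4}$ and $K_0\le CU^{7/3}$. Landau's prediction in this regime is $U^{9/4}$.

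The result can also be read at a fixed viscosity. We give $V$ the norm $\|\nabla v\|_2$, and $V'$ the dual norm.

\begin{cor}\label{cor2}
Let $u\in V$ be a real steady solution of the Navier--Stokes equations with viscosity $\nu_0$ and force $f\in V'$. Let $G:=\ell^{1/2}\|f\|_{V'}/\nu_0^2$ be the Grashof number, and let $0<\delta<1/2$. There exists $\alpha\in[1-\delta,1]$ such that $\alpha u$ is a steady solution with viscosity $\nu_0$ and a force $f_\alpha$ satisfying $\|f_\alpha-f\|_{V'}\le3\delta\|f\|_{V'}$, and such that $\alpha u$ has at most
\[
CG^{5/3}\log(1/\delta)
\]
unstable eigenvalues.
\end{cor}

Indeed, the energy identity gives $\nu_0\|\nabla u\|_2\le\|f\|_{V'}$, hence $R^2\le G$. The linearization at $\alpha u$ is $\alpha L_{\nu_0/\alpha}$, and the values $\nu_0/\alpha$ fill a subinterval of $[\nu_0,2\nu_0]$ of length at least $\delta\nu_0$. It remains to apply \eqref{tail} with $t=\log(4/\delta)$, and to note that $f_\alpha=\alpha^2f-\alpha(1-\alpha)\nu_0\Delta u$. For comparison, \eqref{GT} gives $G^{12/5}$, and the Landau--Lifshitz count would give $G^{3/2}$.

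Let us state plainly what is not proved. Theorem \ref{th1} does not reach the exponent $3$, and we do not know whether $10/3$ is optimal. It does not improve \eqref{GT} at the exceptional viscosities, which may depend on $u$, and it says nothing about time-dependent flows.

\subsection{The slowly oscillating modes}

For $q\ge1$ and $\omega>0$, put
\[
S_{q,\omega}:=\big\{\lambda\in\mathbb C:\ \Re\lambda\ge0,\ |\Im\lambda|\le q(\omega+\Re\lambda)\big\}.
\]
This region contains all the real unstable eigenvalues, and all the unstable eigenvalues of frequency at most $q\omega$.

\begin{theo}\label{th2}
Let $u$ satisfy \eqref{hyp}, let $q\ge1$ and $\omega>0$, and define
\begin{equation}\label{K1}
K_1:=q\int_\Omega\Big(\frac{\omega+|\nabla u|}{\nu_0}\Big)^{3/2}\log\Big(e+\frac{|\nabla u|}{\omega}\Big)\,dx .
\end{equation}
Then
\begin{equation}\label{est2}
\frac1{\nu_0}\int_{\nu_0}^{2\nu_0}\exp\Big(\frac{N(\nu;S_{q,\omega})}{C_1K_1}\Big)\,d\nu\le2 .
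\end{equation}
\end{theo}

The quantity $(|\nabla u(x)|/\nu_0)^{3/2}$ equals $\eta(x)^{-3}$, where $\eta(x)$ is the local Kolmogorov length. Up to the logarithm, $K_1$ is therefore the local form of Landau's count used for intermittent flows \cite{PV}. Choosing $\omega=\omega_K$ and using $(1+s)^{3/2}\log(e+s)\le C(1+s^2)$, we get $K_1\le CqR^3$. This gives the Landau--Lifshitz bound for these modes.

\begin{cor}\label{cor3}
Let $u$ satisfy \eqref{hyp} and let $q\ge1$. The mean of $N(\nu;S_{q,\omega_K})$ over $[\nu_0,2\nu_0]$ is at most $CqR^3$. For every $t>0$,
\[
\big|\{\nu\in[\nu_0,2\nu_0]:\ N(\nu;S_{q,\omega_K})>Cq\,t\,R^3\}\big|\le2e^{-t}\nu_0 .
\]
\end{cor}

The order $R^3$ cannot be lowered.

\begin{prop}\label{low}
Let $\Omega$ be the unit torus and $\nu_0=1$. There are $q\ge1$, an open interval $J\subset[1,2]$ and a sequence of smooth real fields $u_m\in V$ along which $R\to\infty$ and
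\[
N(\nu;S_{q,\omega_K})\ge cR^3\qquad\text{for all }\nu\in J .
\]
\end{prop}

The sign of the term $v\cdot\nabla u$ plays no part in the proofs of Theorems \ref{th1} and \ref{th2}. On the torus, both theorems thus hold also for the kinematic dynamo operator $\nu\Delta v-u\cdot\nabla v+v\cdot\nabla u$, with $\nu$ the magnetic diffusivity.

\section{Estimate of the real part of the rotated operator}

From now on we measure lengths in units of $\ell$ and times in units of $\ell^2/\nu_0$. Then
\begin{equation}\label{norm}
|\Omega|=1,\qquad\nu_0=1,\qquad\|\nabla u\|_2=\omega_K=R^2,\qquad\|u\|_6=U .
\end{equation}
Choose an increasing sequence of finite-dimensional subspaces $V_k\subset V$ whose union is dense in $V$, and give them the $L^2$ scalar product. Let $A_k>0$ and $B_k$ be the operators on $V_k$ associated with the forms $(\nabla v,\nabla w)$ and $b(v,w)$. Let $N_k(\nu;S)$ be the number of eigenvalues of $-(\nu A_k+B_k)$ in $S$.

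\begin{lem}\label{gal}
For every $\nu>0$ and every open set $O\subset\mathbb C$,
\[
N(\nu;O)\le\liminf_{k\to\infty}N_k(\nu;O).
\]
\end{lem}

\begin{proof}
Take $a>0$ so large that the form $\nu(\nabla v,\nabla w)+b(v,w)+a(v,w)$ is coercive on $V$. The resolvent $\mathcal R:=(a-L_\nu)^{-1}$ is bounded from $V'$ to $V$, hence compact from $H$ to $V$. For $\phi\in H$, let $\mathcal R_k\phi\in V_k$ be the Galerkin approximation of $\mathcal R\phi$ for this form. By C\'ea's lemma, $\|(\mathcal R-\mathcal R_k)\phi\|_V$ is at most a fixed multiple of $\operatorname{dist}_V(\mathcal R\phi,V_k)$. By compactness, this distance tends to $0$ uniformly for $\|\phi\|_2\le1$. So $\mathcal R_k\to\mathcal R$ in norm on $H$.

The range of $\mathcal R_k$ is $V_k$, and on this space $\mathcal R_k=(a+\nu A_k+B_k)^{-1}$. The lemma follows from the stability of isolated eigenvalues and of their total multiplicity under norm convergence \cite[Chapter IV, \S3.5]{Kato}.
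\end{proof}

For a matrix $X$ we put $\Re X:=(X+X^*)/2$. If $X$ is Hermitian, $X_-\ge0$ is its negative part and $n_-(X)$ is the number of its negative eigenvalues. For $\theta\in[-1,1]$ and $s\in\mathbb R$, define
\begin{equation}\label{I}
\zeta_\theta:=1-i\theta,\qquad
I_\theta(s):=\int_\Omega\big(2|\nabla u|+\theta^2|u|^2-s\big)_+^{3/2}dx .
\end{equation}

\begin{lem}\label{clr}
For all $k$, $\theta\in[-1,1]$, $\tau\ge1/2$ and $s\in\mathbb R$,
\[
n_-\big(\tau A_k+\Re(\zeta_\theta B_k)+s\big)\le C\tau^{-3/2}I_\theta(s).
\]
\end{lem}

\begin{proof}
As $\operatorname{div}u=0$, the integral $\int(u\cdot\nabla v)\cdot\overline v$ is purely imaginary for $v\in V$. Consequently
\begin{align*}
\Re\big(\zeta_\theta\,b(v,v)\big)
&\ge-2\int|\nabla u||v|^2-|\theta|\int|u||\nabla v||v|\\
&\ge-\frac14\|\nabla v\|_2^2-\int\big(2|\nabla u|+\theta^2|u|^2\big)|v|^2 .
\end{align*}
Put $W:=(2|\nabla u|+\theta^2|u|^2-s)_+$. Since $\tau-1/4\ge\tau/2$, the number to be estimated is at most the largest dimension of a subspace of $V$ whose nonzero elements satisfy
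\begin{equation}\label{neg}
\frac\tau2\|\nabla v\|_2^2<\int W|v|^2 .
\end{equation}

We use the Cwikel--Lieb--Rozenblum inequality (see \cite{FLW}): for $0\le W\in L^{3/2}(\mathbb R^3)$, a subspace of $H^1(\mathbb R^3)$ on which $\int|\nabla\phi|^2-\int W|\phi|^2$ is negative definite has dimension at most $C\int W^{3/2}$. For vector fields the constant is multiplied by $3$. If $\Omega\subset\mathbb R^3$, we extend $v$ and $W$ by zero, and the lemma follows.

On the torus, fix $\chi\in C_0^\infty(\mathbb R^3)$ equal to $1$ on $[0,1]^3$. The map $v\mapsto\chi v$ is injective, and $\|\nabla(\chi v)\|_{L^2(\mathbb R^3)}\le C\|\nabla v\|_2$ by the Poincar\'e inequality. So \eqref{neg} implies the same inequality on $\mathbb R^3$ for $\chi v$, with $c\tau$ in place of $\tau/2$ and $W\mathbf 1_{[0,1]^3}$ in place of $W$. We conclude as before.
\end{proof}

\section{Preliminaries}

In this section $A>0$ and $T$ are arbitrary square matrices of the same size. No constant depends on this size.

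\subsection{About the exponential norm}

For a measurable function $F:[1,2]\to[0,\infty]$, put
\[
\|F\|_*:=\inf\Big\{K>0:\ \int_1^2e^{F(\nu)/K}d\nu\le2\Big\}.
\]
This is an Orlicz norm. It is monotone in $F$, and a constant $a\ge0$ has norm $a/\log2$. Convexity, monotone convergence and Fatou's lemma give
\begin{equation}\label{fatou}
\Big\|\sum_jF_j\Big\|_*\le\sum_j\|F_j\|_*,\qquad
\Big\|\liminf_kF_k\Big\|_*\le\sup_k\|F_k\|_* .
\end{equation}
For every $p\in\mathbb R$ we have $\int_1^2\max(1,|\nu-p|^{-1/2})\,d\nu\le1+2\sqrt2<4$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{log}
\Big\|\Big(\log\frac1{|\nu-p|}\Big)_+\Big\|_*\le4 .
\end{equation}

\subsection{About the holomorphic function $f_Q(\lambda,z)$}

\begin{lem}\label{mat}
Let $Z,Q$ be matrices with $\Re Z\ge a>0$ and $Q\ge0$. Then
\begin{gather}
|\det(Z-Q)|\le|\det(Z+Q)|,\label{m1}\\
|\det Z|\le|\det(Z+Q)|\le|\det Z|\,\det(1+Q/a).\label{m2}
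\end{gather}
\end{lem}

\begin{proof}
The matrix $Z$ is invertible, with $\Re Z^{-1}>0$ and $\|Z^{-1}\|\le1/a$. Hence the eigenvalues $\xi_j$ of $Q^{1/2}Z^{-1}Q^{1/2}$ satisfy $\Re\xi_j\ge0$. The identity $\det(Z\pm Q)=\det Z\prod_j(1\pm\xi_j)$ gives \eqref{m1} and the first inequality in \eqref{m2}. The second follows from Weyl's inequality $|\det(1+X)|\le\prod_j(1+s_j(X))$ for $X=Z^{-1}Q$, since the singular values obey $s_j(X)\le s_j(Q)/a$.
\end{proof}

We say that $Q\ge0$ is \emph{admissible} for $T$ if $\frac12A+\Re T+Q\ge0$. For such a matrix, define
\begin{equation}\label{f}
f_Q(\lambda,z):=\frac{\det(\lambda+zA+T)}{\det(\lambda+zA+T+2Q)},\qquad\Re\lambda>0,\quad\Re z>\frac12 .
\end{equation}
The matrix $Z=\lambda+zA+T+Q$ has positive definite real part. By Lemma \ref{mat}, the denominator in \eqref{f} does not vanish, and
\begin{equation}\label{one}
|f_Q(\lambda,z)|\le1 .
\end{equation}

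For fixed $z$, the zeros of $f_Q(\cdot,z)$ are the eigenvalues $\mu$ of $-(zA+T)$ with $\Re\mu>0$, with their algebraic multiplicities. For $Y>0$, put
\[
\Sigma_Y(z):=\sum_\mu\log\Big|\frac{Y+\overline\mu}{Y-\mu}\Big|\in[0,\infty],
\]
where the sum runs over these eigenvalues. Dividing $f_Q(\cdot,z)$ by the Blaschke product of its zeros preserves \eqref{one}. Hence, for every admissible $Q$,
\begin{equation}\label{jensen}
\Sigma_Y(z)\le-\log|f_Q(Y,z)| .
\end{equation}

\subsection{About the dependence on the viscosity}

The next lemma turns the behaviour of a bounded function at infinity into a lower bound on a segment.

\begin{lem}\label{harn}
Let $g$ be a rational function with $|g(z)|\le1$ for $\Re z>1/2$. Assume that $g(z)=1-\kappa/z+O(|z|^{-2})$ as $z\to\infty$, where $\kappa\ge0$. Then, for every $\theta\in[-1,1]$,
\[
\big\|-\log|g(\zeta_\theta\nu)|\,\big\|_*\le C\kappa .
\]
\end{lem}

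\begin{proof}
Use the variable $w=z-1/2$. Let $w_j$ be the zeros of $g$ with $a_j:=\Re w_j>0$. Factoring out their Blaschke product, we get
\[
-\log|g|=\Phi(w)+\sum_jG_j(w),\qquad
G_j(w):=\frac12\log\Big(1+\frac{4a_j\Re w}{|w-w_j|^2}\Big),
\]
where $\Phi\ge0$ is harmonic in $\Re w>0$. As $w\to+\infty$ along the real axis, $-w\log|g|\to\kappa$ and $wG_j(w)\to2a_j$. Thus $w\Phi(w)\to\kappa-2\sum_ja_j$. Harnack's inequality in the half-plane gives $\Phi(1)\le w\Phi(w)$ for $w\ge1$. Therefore
\begin{equation}\label{mass}
\Phi(1)+2\sum_ja_j\le\kappa .
\end{equation}

Now let $w=\zeta_\theta\nu-1/2$ with $\nu\in[1,2]$. Then $\Re w=\nu-1/2\in[1/2,3/2]$ and $|\Im w|\le2$. A second application of Harnack's inequality gives $\Phi(w)\le C\Phi(1)$. Moreover
\[
G_j(w)\le\frac12\log\Big(1+\frac{6a_j}{(\nu-\frac12-a_j)^2}\Big).
\]
If $a_j\le1/4$, the right-hand side is at most $48a_j$. If $a_j>1/4$, it is at most
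\[
3a_j+\Big(\log\frac1{|\nu-\frac12-a_j|}\Big)_+ ,
\]
which has norm at most $Ca_j$ by \eqref{log}. In both cases $\|G_j\|_*\le Ca_j$, and the lemma follows from \eqref{mass}.
\end{proof}

We can now bound the Blaschke sum by quantities that involve only Hermitian matrices. Put
\[
n(s,\tau):=n_-(\tau A+\Re T+s),\qquad m(s):=\int_{1/2}^\infty n(s,\tau)\,d\tau .
\]

\begin{prop}\label{abs}
For every $Y>0$ and every $\theta\in[-1,1]$,
\begin{align}
\|\Sigma_Y(\zeta_\theta\nu)\|_*&\le C\,m(0),\label{a1}\\
\|\Sigma_Y(\zeta_\theta\nu)\|_*&\le C\,m(Y/2)+C\int_0^\infty\frac{n(s,1/2)}{Y+s}\,ds .\label{a2}
\end{align}
\end{prop}

\begin{proof}
(i) For $s\ge0$, define
\[
P_s:=\Big(\tfrac12+A^{-1/2}(\Re T+s)A^{-1/2}\Big)_-,\qquad Q_s:=A^{1/2}P_sA^{1/2}.
\]
Then $Q_s$ is admissible for $T+s$. By Sylvester's law of inertia,
\[
\tr P_s=\int_{1/2}^\infty n_-\big(\tau+A^{-1/2}(\Re T+s)A^{-1/2}\big)\,d\tau=m(s).
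\]
Write $X=X(z):=Y+zA+T$. For $0\le s<Y$, put
\[
g_s(z):=\frac{\det X}{\det(X+2Q_s)} .
\]
This is the function \eqref{f} for the matrix $T+s$, evaluated at $\lambda=Y-s$. Hence $|g_s|\le1$ for $\Re z>1/2$. Expanding the two determinants at infinity, we find
\[
g_s(z)=1-\frac{2\tr(A^{-1}Q_s)}{z}+O(|z|^{-2})=1-\frac{2m(s)}z+O(|z|^{-2}).
\]
Lemma \ref{harn} gives
\begin{equation}\label{gs}
\big\|-\log|g_s(\zeta_\theta\nu)|\,\big\|_*\le C\,m(s).
\end{equation}
With $s=0$, this and \eqref{jensen} prove \eqref{a1}.

(ii) The matrix $Q:=(\frac12A+\Re T)_-$ is also admissible for $T$. Put $Q':=Q_{Y/2}$. For $\Re z>1/2$ we have $\Re(X+2Q)\ge Y$ and $\Re(X+2Q')\ge Y/2$. The two inequalities in \eqref{m2} then give
\[
|\det(X+2Q)|\le|\det(X+2Q+2Q')|\le|\det(X+2Q')|\,\det(1+4Q/Y).
\]
Together with \eqref{jensen}, this shows that
\[
\Sigma_Y(z)\le-\log|g_{Y/2}(z)|+\log\det(1+4Q/Y).
\]
The first term is estimated by \eqref{gs}. The second does not depend on $z$. Since $Q$ has $n(s,1/2)$ eigenvalues larger than $s>0$, it equals
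\[
\int_0^\infty\frac{4\,n(s,1/2)}{Y+4s}\,ds .
\]
This proves \eqref{a2}.
\end{proof}

\section{Bounds on the unstable eigenvalues of $L_\nu$}

\subsection{Local bound}

For $\theta\in[-1,1]$, $\sigma\in\mathbb R$ and $0<h\le Y$, consider the region
\[
\Pi(\theta,\sigma,h,Y):=\big\{\lambda\in\mathbb C:\ \Re(\zeta_\theta\lambda-\sigma)\ge h,\ |\zeta_\theta\lambda-\sigma|\le Y\big\}.
\]

\begin{prop}\label{loc}
Let $\Pi=\Pi(\theta,\sigma,h,Y)$. For every $k$,
\begin{align}
\|N_k(\cdot\,;\Pi)\|_*&\le C\,\frac Yh\,I_\theta(\sigma),\label{l1}\\
\|N_k(\cdot\,;\Pi)\|_*&\le C\,\frac Yh\int_0^\infty\frac{I_\theta(\sigma+s)}{Y+s}\,ds .\label{l2}
\end{align}
\end{prop}

\begin{proof}
We apply Proposition \ref{abs} with $A=A_k$ and $T=\zeta_\theta B_k+\sigma$. The eigenvalues of $-(\zeta_\theta\nu A+T)$ are the numbers $\mu=\zeta_\theta\lambda-\sigma$, where $\lambda$ runs over the eigenvalues of $-(\nu A_k+B_k)$. If $\lambda\in\Pi$, then
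\[
\log\Big|\frac{Y+\overline\mu}{Y-\mu}\Big|
=\frac12\log\Big(1+\frac{4Y\Re\mu}{|Y-\mu|^2}\Big)
\ge\frac12\log\Big(1+\frac hY\Big)\ge\frac h{4Y}.
\]
Hence $N_k(\nu;\Pi)\le(4Y/h)\,\Sigma_Y(\zeta_\theta\nu)$.

Lemma \ref{clr} gives $n(s,\tau)\le C\tau^{-3/2}I_\theta(\sigma+s)$. As $\tau^{-3/2}$ is integrable at infinity, it follows that $m(s)\le CI_\theta(\sigma+s)$. Now \eqref{l1} follows from \eqref{a1}. Since $I_\theta$ is nonincreasing,
\[
I_\theta(\sigma+Y/2)\le3\int_0^{Y/2}\frac{I_\theta(\sigma+s)}{Y+s}\,ds ,
\]
so \eqref{l2} follows from \eqref{a2}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Put $M:=R^2$ and $\widetilde U:=R+U$, and choose
\[
h:=M^{8/9}\widetilde U^{2/9},\qquad\theta:=\frac{h^{1/2}}{\widetilde U},\qquad y:=\frac h\theta=h^{1/2}\widetilde U .
\]
Since $\widetilde U\ge M^{1/2}$, we have $0<\theta\le1$ and $y\ge h$. These choices are made so that
\begin{equation}\label{bal}
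\frac{M^2y^{1/2}}h=h^{3/2}=K_0,\qquad\theta^6\widetilde U^6=h^3 .
\end{equation}
We shall estimate the number of eigenvalues in the open half-plane
\[
O:=\{\Re\lambda>-h/4\}.
\]

For $a\ge0$ and $t>0$ we have $(a-t)_+^{3/2}\le\min(a^2t^{-1/2},a^3t^{-3/2})$. Splitting the integrand of \eqref{I} into two parts and using \eqref{norm}, we obtain, for $s>0$ and $\sigma>0$,
\begin{align}
I_0(s-h)&\le C\big(M^2s^{-1/2}+h^{3/2}\mathbf 1_{\{s<2h\}}\big),\label{i1}\\
I_{\pm\theta}(\sigma+s)&\le C\big(M^2s^{-1/2}+h^3(\sigma+s)^{-3/2}\big).\label{i2}
\end{align}
In \eqref{i2} we used $\theta^6U^6\le h^3$. We also recall that $\int_0^\infty s^{-1/2}(Y+s)^{-1}ds=\pi Y^{-1/2}$.

\smallskip
(i) \emph{Low frequencies.} The set $O\cap\{|\lambda|\le y\}$ is contained in $\Pi:=\Pi(0,-h,h/2,2y)$. By \eqref{l2}, \eqref{i1} and \eqref{bal},
\begin{equation}\label{lowf}
\|N_k(\cdot\,;\Pi)\|_*\le C\,\frac yh\Big(\frac{M^2}{y^{1/2}}+\frac{h^{5/2}}y\Big)\le CK_0 .
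\end{equation}

\smallskip
(ii) \emph{High frequencies.} For $j\ge0$, put $y_j:=2^jy$ and $h_j:=2^jh=\theta y_j$. Let $\lambda\in O$ satisfy $y_j\le|\lambda|\le2y_j$ and $\pm\Im\lambda\ge0$. Then
\[
\Re(\zeta_{\pm\theta}\lambda)=\Re\lambda+\theta|\Im\lambda| .
\]
If $\Re\lambda\ge0$, this is at least $\theta|\lambda|\ge h_j$. If $-h/4<\Re\lambda<0$, it is at least $-h/4+\theta(y_j-h/4)\ge h_j/2$. In addition, $|\zeta_{\pm\theta}\lambda-h_j/4|\le4y_j$. Thus $\lambda$ belongs to
\[
\Pi_j^\pm:=\Pi(\pm\theta,\,h_j/4,\,h_j/4,\,4y_j).
\]
By \eqref{l2}, \eqref{i2} and \eqref{bal},
\begin{equation}\label{highf}
\|N_k(\cdot\,;\Pi_j^\pm)\|_*
\le C\,\frac{y_j}{h_j}\Big(\frac{M^2}{y_j^{1/2}}+\frac{h^3}{y_jh_j^{1/2}}\Big)
=CK_0\big(2^{-j/2}+2^{-3j/2}\big).
\end{equation}

\smallskip
The regions $\Pi$ and $\Pi_j^\pm$ cover $O$. Adding \eqref{lowf} and \eqref{highf} with the help of \eqref{fatou}, we get $\|N_k(\cdot\,;O)\|_*\le CK_0$, uniformly in $k$. Lemma \ref{gal} and the second inequality in \eqref{fatou} now give $\|N\|_*\le CK_0$, which is \eqref{est1}. \qed

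\section{About the slowly oscillating modes}

\subsection{Proof of Theorem \ref{th2}}

We keep the normalization \eqref{norm}, under which $K_1$ is unchanged. The region $S_{q,\omega}$ lies in the open set
\[
O:=\big\{\Re\lambda>-\omega/2,\ |\Im\lambda|<q(2\omega+|\Re\lambda|)\big\}.
\]
Put $\omega_j:=2^j\omega$ for $j\ge0$. The part of $O$ where $\Re\lambda\le\omega$ is contained in $\Pi(0,-\omega,\omega/2,5q\omega)$. The part where $\omega_j\le\Re\lambda\le2\omega_j$ is contained in $\Pi(0,\omega_j/2,\omega_j/2,6q\omega_j)$. Estimate \eqref{l1} therefore gives
\[
\|N_k(\cdot\,;O)\|_*\le Cq\int_\Omega\Big[(2|\nabla u|+\omega)^{3/2}+\sum_{j\ge0}\big(2|\nabla u|-\omega_j/2\big)_+^{3/2}\Big]dx .
\]
At a given point of $\Omega$, the sum has at most $C\log(e+|\nabla u|/\omega)$ nonzero terms, each at most $(2|\nabla u|)^{3/2}$. So the right-hand side is bounded by $CK_1$. Letting $k\to\infty$ by Lemma \ref{gal} and \eqref{fatou}, we obtain \eqref{est2}. \qed

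\subsection{Proof of Proposition \ref{low}}

We rescale an unstable Kolmogorov flow, which is a standard device for such lower bounds. The long-wave instability of this flow \cite{MS,Yud} provides an integer $d\ge2$ and an amplitude $a>0$ with the following property. For
\[
u(x)=\big(\varphi(x_2),0,0\big),\qquad\varphi(x_2):=a\sin(2\pi dx_2),
\]
the operator $L_{3/2}$ has an eigenvalue of positive real part, with an eigenfunction of the form $e^{2\pi ix_1}w(x_2)$, where $w$ is $1$-periodic.

For $p\in\mathbb R^3$ with $|p|<1$, consider fields $v=e^{ip\cdot x}e^{2\pi ix_1}w(x_2)$. Their Fourier vectors $\xi=p+2\pi(1,n,0)$, $n\in\mathbb Z$, stay away from $0$. On the divergence-free fields of this form, \eqref{L} acts on $w$ as the operator
\[
-\nu|\xi|^2-\mathbb P_p\mathcal B_p\mathbb P_p\qquad\text{in }L^2(\mathbb R/\mathbb Z;\mathbb C^3).
\]
Here $\mathbb P_p$ is the Fourier multiplier $1-\xi\otimes\xi/|\xi|^2$, and $\mathcal B_pw:=i(2\pi+p_1)\varphi w+\varphi'w_2e_1$ is bounded. This operator commutes with $\mathbb P_p$ and is negative on $\ker\mathbb P_p$. Its resolvent is compact and depends continuously in norm on $(p,\nu)$. Hence there are $\delta\in(0,1/2)$ and $\Lambda>0$ such that, for $|p|<\delta$ and $\nu\in J:=(\frac32-\delta,\frac32+\delta)$, it has an eigenvalue $\lambda$ with $\Re\lambda>0$ and $|\lambda|\le\Lambda$. The corresponding field $v$ is divergence-free.

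For an integer $m\ge1$, put $u_m(x):=mu(mx)$. If $p\in\frac{2\pi}m\mathbb Z^3$ and $|p|<\delta$, then $v(mx)$ is periodic on the unit torus and has zero mean. It is an eigenfunction of the linearization at $u_m$, with eigenvalue $m^2\lambda$. Different values of $p$ give disjoint Fourier supports, so we obtain at least $cm^3$ linearly independent eigenfunctions.

Finally, for $u_m$ we have $R^2=\omega_K=m^2\|\nabla u\|_2$. So $R$ is a fixed multiple of $m$, and all these eigenvalues lie in $S_{q,\omega_K}$ for $q:=\max(1,\Lambda/\|\nabla u\|_2)$. \qed

\end{document}
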